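# A short proof that the closed-form matrix shrinkage estimator is generalized Bayes and minimax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuasa and Kubokawa found closed-form generalized Bayes estimators of a normal mean matrix with unknown covariance and proved them minimax. We give short proofs of both results. The posterior moments that determine the Bayes rule are affine in one resolvent, so the rule is the conjugate-prior rule at a single value of the hyperparameter. A linear rescaling finds that value. Minimaxity follows from two applications of Stein's lemma, with no differentiation of eigenvalues or eigenvectors. The proof also corrects the original Bayes formula when there are more rows than columns.

## 1. Results and previous work

Let $X\sim N_{m\times p}(\Theta,I_m\otimes\Sigma)$ and $S\sim W_p(n,\Sigma)$ be independent, with $n\ge p$. Put
$$K=\Sigma^{-1},\qquad G=XS^{-1}X^\top,\qquad \ell=\min(m,p).$$
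An estimate $\delta$ of $\Theta$ has *matrix loss* $(\delta-\Theta)K(\delta-\Theta)^\top$, and its *scalar loss* is the trace of this matrix. The estimator $X$ has constant risk and is classically minimax for both losses. For matrix loss, minimaxity is meant separately in each direction [6]. An estimate $\delta$ of $\Sigma$ has *Stein loss* $\operatorname{tr}(\delta K)-\log|\delta K|-p$.

Consider Tsukuma's prior [9]:
$$\Theta\mid\Omega,K\sim N_{m\times p}(0,\Omega\otimes\Sigma),\qquad
\pi(\Omega,K)\propto|\Omega|^{c/2}\,|I_m+\Omega|^{-a/2-m}\,|K|^{(b-1)/2}.\tag{1}$$
We use the parameters
$$r=a-c+m+p-1,\qquad s=c+m+1,\qquad \nu=b+m+n+p,\qquad k=\frac r{r+s}.$$
Almost surely $X$ has rank $\ell$. Write $G=RFR^\top$, where $R^\top R=I_\ell$ and $F$ is a positive diagonal $\ell\times\ell$ matrix. Then $X=RR^\top X$.

**Theorem 1 (Bayes rules).** *Let $m,p$ be arbitrary. Assume $r,s>m-1$ and $\nu>p-1$, that is, $-2<c<a+p$ and $b>-n-m-1$. Let $L$ be the mean of the distribution on $0\prec\Lambda\prec I_\ell$ with density proportional to*
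$$|\Lambda|^{(r-\ell-1)/2}\,|I-\Lambda|^{(s-\ell-1)/2}\,|I-F(I+F)^{-1}\Lambda|^{(\nu-r-s)/2}.\tag{2}$$
*Then $L$ is diagonal. With $\Phi=\{(I+F)L^{-1}-F\}^{-1}$, the generalized Bayes estimators are*
$$\widehat\Theta=X-R\Phi R^\top X,\qquad \widehat\Sigma=\nu^{-1}(S+X^\top R\Phi R^\top X).\tag{3}$$
*If $\nu=r+s$, that is, $b=a+m-n$, they are*
$$\begin{aligned}
\widehat\Theta&=X-k\{I_m+(1-k)G\}^{-1}X=X-kX\{I_p+(1-k)S^{-1}X^\top X\}^{-1},\\
\widehat\Sigma&=\nu^{-1}\big[S+kX^\top\{I_m+(1-k)G\}^{-1}X\big]
=s^{-1}S\big[I_p-k\{I_p+(1-k)S^{-1}X^\top X\}^{-1}\big].
\end{aligned}\tag{4}$$

**Theorem 2 (minimaxity).** *Let $|p-m|>1$, and let $\alpha,\beta>0$ satisfy*
$$\alpha\,(n-p+2\ell+1)\le2\beta\,(|p-m|-1).\tag{5}$$
*Then $X-\alpha(I_m+\beta G)^{-1}X$ has strictly smaller scalar risk than $X$ at every $(\Theta,\Sigma)$. If $p>m+1$, its matrix risk is also strictly smaller in the positive definite order.*

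Taking $\alpha=k$ and $\beta=1-k$ shows that the generalized Bayes estimator $\widehat\Theta$ in (4) dominates $X$, and hence is minimax, whenever
$$k\le\frac{2(|p-m|-1)}{n-p+2\ell+2|p-m|-1}.\tag{6}$$
This holds for scalar loss, and also for matrix loss when $p>m+1$.

### Previous work

Matrix shrinkage goes back to Efron and Morris [1]. Maruyama and Strawderman [5] found the closed form for a mean vector with unknown scalar variance; Maruyama [4] gives a recent account. The matrix results above are due to Yuasa and Kubokawa [11, Theorems 2.1, 2.2, 3.1, 4.1 and Corollary 4.1], subject to the correction described below. All references to [11] are to its arXiv version.

The proof in [11] is the simplest earlier one known to me. It treats $p>m$ and $m\ge p$ separately, using singular value decompositions and a matrix fractional change of variables. The second case also uses a Schur complement decomposition of the posterior, and the covariance estimator takes two further calculations. For dominance, it imports the general unbiased risk formulas of Konno [3] and Tsukuma and Kubokawa [10]. These rest on derivatives of eigenvalues and eigenvectors.

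### What is new

1. **One Bayes calculation.** The plug-in identity (11) below gives both estimators in all dimensions at once. The closed forms need no spectral decomposition.
2. **A direct risk proof.** Two short divergence calculations replace the general risk formulas and give the same constants. Direct differentiation of this kind was used for known covariance in [6, 12].
3. **A correction.** For $m\le p$, Theorem 1 is exactly the statement in [11]. For $m>p$, the statement printed there is false for the prior (1), and Theorem 1 is its correct form. Section 4 gives a counterexample. It also shows that the printed estimators are generalized Bayes for another prior, over the whole printed parameter range.

The variable $\Lambda$ and the sign-change argument in Step 4 below are taken from [11].

## 2. Proof of Theorem 1

The matrix beta law $B_j(r,s)$ has density proportional to $|\Lambda|^{(r-j-1)/2}|I-\Lambda|^{(s-j-1)/2}$ on $0\prec\Lambda\prec I_j$. This function is integrable exactly when $r,s>j-1$. We use two textbook facts [7, §3.3].

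* **(B1)** $(I+V)^{-1}\sim B_j(r,s)$ if and only if $V\succ0$ has density proportional to $|V|^{(s-j-1)/2}|I+V|^{-(r+s)/2}$.
* **(B2)** The mean of $B_j(r,s)$ is $kI_j$, and its leading $i\times i$ block has law $B_i(r,s)$.

Fact (B1) is the Jacobian of matrix inversion. For (B2), use the standard representation $\Lambda=C^{-1}W_1C^{-\top}$, where $W_1\sim W_j(r,I)$ and $W_2\sim W_j(s,I)$ are independent and $C$ is the lower triangular Cholesky factor of $W_1+W_2$. This representation restricts to leading blocks. The case $i=1$ and orthogonal invariance then give the mean.

In this section $E$ denotes posterior expectation. Minimizing the posterior expected losses gives the usual formulas
$$\widehat\Theta=X-E[(X-\Theta)K]\,(EK)^{-1},\qquad \widehat\Sigma=(EK)^{-1}.\tag{7}$$

**Step 1: conjugacy.** Put $S_\Omega=S+X^\top(I+\Omega)^{-1}X$. Given $(\Omega,K)$, the law of $X$ is $N(0,(I+\Omega)\otimes\Sigma)$, and the posterior mean of $X-\Theta$ is $(I+\Omega)^{-1}X$. Therefore
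$$\pi(\Omega,K\mid X,S)\propto|\Omega|^{(s-m-1)/2}\,|I+\Omega|^{-(r+s)/2}\,|K|^{(\nu-p-1)/2}\,e^{-\operatorname{tr}(KS_\Omega)/2}.\tag{8}$$
In particular, $K\mid\Omega\sim W_p(\nu,S_\Omega^{-1})$, with mean $\nu S_\Omega^{-1}$.

**Step 2: rescaling.** Define the resolvent
$$H=(I+G+\Omega)^{-1}.$$
Integrating $K$ out of (8) produces the factor $|S_\Omega|^{-\nu/2}$. Sylvester's determinant identity gives
$$|S|/|S_\Omega|=|I+\Omega|/|I+G+\Omega|=|I-GH|.$$
Hence
$$\pi(\Omega\mid X,S)\propto|\Omega|^{(s-m-1)/2}\,|I+G+\Omega|^{-(r+s)/2}\,|I-GH|^{(\nu-r-s)/2}.$$
Put $J=(I+G)^{1/2}$ and substitute $\Omega=JVJ$, which has constant Jacobian. By (B1), the matrix $\Lambda=JHJ=(I+V)^{-1}$ has the law
$$B_m(r,s)\ \text{ weighted by }\ |I-G(I+G)^{-1}\Lambda|^{(\nu-r-s)/2}.\tag{9}$$
The determinant in (9) lies between $|I+G|^{-1}$ and $1$, so the posterior is proper exactly under the hypotheses of the theorem. The posterior expected losses are then finite, because $S\preceq S_\Omega\preceq S+X^\top X$ and $(I+\Omega)^{-1}$ is bounded.

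**Step 3: averaging is plugging in.** Woodbury's identity and $I-GH=(I+\Omega)H$ give
$$S_\Omega^{-1}=S^{-1}-S^{-1}X^\top HXS^{-1},\qquad (I+\Omega)^{-1}XS_\Omega^{-1}=HXS^{-1}.\tag{10}$$
By Step 1, these two matrices are $\nu^{-1}E[K\mid\Omega]$ and $\nu^{-1}E[(X-\Theta)K\mid\Omega]$. **Both are affine in $H$.** Averaging them over $\Omega$ is therefore the same as evaluating them at the point $\widehat\Omega$ defined by
$$(I+G+\widehat\Omega)^{-1}=EH.$$
Here $\widehat\Omega\succ0$, since $0\prec H\prec(I+G)^{-1}$. Thus (7) becomes
$$\widehat\Theta=X-(I+\widehat\Omega)^{-1}X,\qquad \widehat\Sigma=\nu^{-1}S_{\widehat\Omega},\qquad\text{where } I+\widehat\Omega=J(E\Lambda)^{-1}J-G.\tag{11}$$

**Step 4: evaluation.** If $\nu=r+s$, the weight in (9) is $1$. Then $E\Lambda=kI$, so
$$I+\widehat\Omega=k^{-1}\{I+(1-k)G\}.$$
This gives the first expression for each estimator in (4). The second expressions follow from $GX=X(S^{-1}X^\top X)$ and $s=(1-k)\nu$.

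For general $\nu$, work in an orthonormal basis that begins with the columns of $R$, so that $G=\operatorname{diag}(F,0)$. The law (9) is invariant under conjugation by diagonal sign matrices, so $E\Lambda$ is diagonal. The weight depends only on the leading $\ell\times\ell$ block of $\Lambda$, so by (B2) that block has density (2). Hence $I+\widehat\Omega$ is diagonal with leading block $\Phi^{-1}$. Since $X=RR^\top X$, formula (11) is (3). ∎

## 3. Proof of Theorem 2

We use Stein's lemma [8]: if a matrix $Z$ has independent normal entries of variance one, and $f$ is a smooth matrix field of the same shape such that $f$ and its first derivatives grow at most polynomially, then
$$E\operatorname{tr}\{(Z-EZ)^\top f(Z)\}=E\operatorname{div}f(Z),\qquad \operatorname{div}f=\sum_{i,j}\partial f_{ij}/\partial Z_{ij}.$$
The divergence can be read off the differential $df$. A term $P\,dZ\,N$ contributes $\operatorname{tr}P\operatorname{tr}N$, and a term $P\,dZ^\top N$ contributes $\operatorname{tr}(P^\top N)$.

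Replacing $(X,\Theta,S)$ by $(XK^{1/2},\Theta K^{1/2},K^{1/2}SK^{1/2})$ leaves $G$ unchanged and reduces the problem to $\Sigma=I$. Put
$$T=S+\beta X^\top X,\qquad M=T^{-1}S,\qquad \tau=\operatorname{tr}M,\qquad A=(I+\beta G)^{-1}=I-\beta XT^{-1}X^\top.$$
The eigenvalues of $A$ and $M$ lie in $(0,1]$. Since $I-M=\beta T^{-1}X^\top X$, we have
$$AX=XM,\qquad p-\tau=m-\operatorname{tr}A<\ell.\tag{12}$$
Fix a unit vector $u\in\mathbb R^m$ and set
$$w=T^{-1}X^\top u,\qquad v=Sw=X^\top Au,\qquad q=w^\top Sw.$$
Almost surely $q>0$. The matrix risk of $X-\alpha AX$ minus that of $X$, in direction $u$, is
$$\Delta(u)=\alpha^2E\|v\|^2-2\alpha E[u^\top(X-\Theta)v].\tag{13}$$

**The cross term.** Fix $S$. Differentiating $Tw=X^\top u$ gives $T\,dw=dX^\top Au-\beta X^\top dX\,w$, so
$$d(uv^\top)=uu^\top A\,dX\,M-\beta\,uw^\top dX^\top XM.$$
Stein's lemma applies because $T\succeq S\succ0$. Using $u^\top XM=v^\top$, we get
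$$E[u^\top(X-\Theta)v]=E[\tau\,u^\top Au-\beta q].\tag{14}$$

**The square term.** Fix $X$ and write $S=Y^\top Y$, with $Y$ an $n\times p$ standard normal matrix. Then $dS=Y^\top dY+dY^\top Y$. If $\Psi(S)$ is a $p\times p$ matrix function with $d\Psi=\sum_iP_i\,dS\,N_i$, Stein's lemma for the field $Y\Psi$ reads
$$E\operatorname{tr}(S\Psi)=E\Big[n\operatorname{tr}\Psi+\sum_i\big\{\operatorname{tr}(SP_i)\operatorname{tr}N_i+\operatorname{tr}(P_i^\top SN_i)\big\}\Big].\tag{15}$$
This is a standard route to the Stein–Haff identity [2, 10].

Take $\Psi=wv^\top$. Since $dw=-T^{-1}dS\,w$,
$$d\Psi=-T^{-1}\,dS\,wv^\top+ww^\top dS\,(I-M).$$
These two terms contribute $-\tau q-v^\top T^{-1}v$ and $(p-\tau)q+q-v^\top T^{-1}v$ to (15). With (12), this gives
$$E\|v\|^2=E\big[(n+p+1-2\tau)q-2v^\top T^{-1}v\big]\le(n-p+2\ell+1)\,Eq.\tag{16}$$

To justify the use of Stein's lemma here, first replace $T$ by $T+\varepsilon I$ in $M$, $w$, $v=Sw$ and $q$. The field then meets the growth condition, and the equality in (16) is derived in the same way, since only $dT=dS$ was used. Uniformly in $\varepsilon$,
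$$0\le\tau\le p,\qquad 0\le v^\top T^{-1}v\le q\le u^\top XT^{-1}X^\top u\le1/\beta,\qquad \|v\|^2\le q\operatorname{tr}S.$$
Dominated convergence therefore lets $\varepsilon\downarrow0$.

(If $n>p$ is not an integer, take $Y$ to be $p\times p$ with density proportional to $|\det Y|^{n-p}e^{-\operatorname{tr}(Y^\top Y)/2}$. Then $Y^\top Y\sim W_p(n,I)$. In the integration by parts, the determinant supplies the missing $(n-p)\operatorname{tr}\Psi$, so (15) still holds.)

**Conclusion when $p>m+1$.** We have $\tau>p-m$ by (12), and
$$\beta q=\beta\,u^\top AGAu=u^\top(A-A^2)u<u^\top Au.$$
So (14) exceeds $\beta(p-m-1)Eq$. By (13), (16) and (5),
$$\Delta(u)<\alpha\big\{\alpha(n-p+2\ell+1)-2\beta(p-m-1)\big\}Eq\le0.$$
This is the claim for matrix loss. Summing over an orthonormal basis of vectors $u$ gives the claim for scalar loss.

**Conclusion when $m>p+1$.** Sum over an orthonormal basis of vectors $u$ first. By (12) and $I-M=\beta T^{-1}X^\top X$,
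$$\sum_u u^\top Au=\operatorname{tr}A>m-p,\qquad \beta\sum_uq=\operatorname{tr}(M-M^2)<\tau.$$
So the sum of (14) exceeds $\beta(m-p-1)\sum_uEq$. As before, (13), (16) and (5) give $\sum_u\Delta(u)<0$. ∎

**Remark (covariance dominance).** Identity (15) also gives [11, Theorem 4.2]: if $p>m$ and $t=\alpha/\beta\le2(p-m)/(n-p+m)$, then $(S+\alpha X^\top AX)/n$ dominates $S/n$ under Stein loss.

Indeed, this estimator is $S(I+t\Psi)/n$ with $\Psi=I-M$, and $d\Psi=-T^{-1}dS\,\Psi$. With the same regularization, (15) gives
$$E\operatorname{tr}(S\Psi)=E[(n-\tau)\operatorname{tr}\Psi-\operatorname{tr}(M\Psi)]\le(n-p+m)E\operatorname{tr}\Psi.$$
Concavity gives $\log|I+t\Psi|\ge\log(1+t)\operatorname{tr}\Psi$. The risk difference is thus at most $\{t(n-p+m)/n-\log(1+t)\}E\operatorname{tr}\Psi$. This is negative because $\log(1+t)>2t/(2+t)\ge t(n-p+m)/n$.

## 4. The printed statement for $m>p$

Theorems 1 and 2 are now proved. This section reconciles them with the statement in [11] for $m>p$.

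For $m\ge p$, that paper uses a matrix $Q$ with $Q^\top SQ=I$ and $Q^\top X^\top XQ=F$. We may take $R=XQF^{-1/2}$. Then $R^\top X=F^{1/2}Q^{-1}$, and (3) reads
$$\widehat\Theta=X-XQ\Phi Q^{-1},\qquad \widehat\Sigma=\nu^{-1}(S+Q^{-\top}F\Phi Q^{-1}).$$
Theorems 2.2 and 3.1(ii) of [11] assert (2)–(4) with $r$ replaced everywhere, including in $k$, by
$$r'=a-c+2p-1=r-(m-p),$$
under the conditions $r',s,\nu>p-1$. For $m=p$ this is Theorem 1. For $m>p$ there are two problems.

* **The parameter is wrong.** Take $m=2$, $p=1$, $a=c=0$ and $b=1-n$, so that $r=2$, $r'=1$ and $s=3$. As $F\to0$, the Bayes shrinkage factor $\Phi$ tends to $r/(r+s)=2/5$ by (2), whereas the printed factor tends to $1/4$. The slip is in the last change of variables in the proof of [11, Theorem 2.2], where the exponent $(a-c+m)/2-1$ becomes $(a-c+p)/2-1$.
* **The range is too large.** It allows $p-m-2<c\le-2$, where the posterior is improper by Step 2.

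Putting the mixing matrix on the other side of $\Theta$ removes both problems.

**Proposition 3.** *Let $m\ge p$, and let $r,s,\nu>p-1$ be arbitrary. Given $K$ and a $p\times p$ matrix $\Omega$, let the rows of $\Theta K^{1/2}$ be independent $N_p(0,\Omega)$, and take*
$$\pi(\Omega,K)\propto|\Omega|^{(s-p-1)/2}\,|I_p+\Omega|^{(m-r-s)/2}\,|K|^{(\nu-m-n-p-1)/2}.$$
*Then the generalized Bayes estimators are given by (2)–(3), and by (4) when $\nu=r+s$.*

*Proof.* Put $\Xi=(I+\Omega)^{-1}$ and $X_0=R^\top X$, so that $X=RX_0$ and $X_0S^{-1}X_0^\top=F$. Take the polar decomposition $X_0K^{1/2}=UD$, with $U$ orthogonal and $D\succ0$. By conjugacy and (B1), the posterior of $(\Xi,K)$ is proportional to
$$|K|^{(\nu-p-1)/2}\,e^{-\operatorname{tr}(KS)/2-\operatorname{tr}(\Xi D^2)/2}\;B_p(r,s)(d\Xi)\,dK,$$
and $E[X-\Theta\mid\Xi,K]=RUD\,\Xi K^{-1/2}$.

Sign changes in an eigenbasis of $D$ show that $E[\Xi\mid K]$ commutes with $D$. With $\Xi'=U\Xi U^\top$, it follows that
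$$E[(X-\Theta)K]=R\,E[\Xi'X_0K].$$
The beta law is orthogonally invariant, and $\operatorname{tr}(\Xi D^2)=\operatorname{tr}(KX_0^\top\Xi'X_0)$. So $(\Xi',K)$ has the law that (8) gives to $((I+\Omega)^{-1},K)$ in the square problem with data $(X_0,S)$. Theorem 1 for that problem yields
$$E[\Xi'X_0K]\,(EK)^{-1}=\Phi X_0,\qquad (EK)^{-1}=\nu^{-1}(S+X_0^\top\Phi X_0).$$
Substituting in (7) proves (3). When $\nu=r+s$ we have $L=kI$, which gives (4). ∎

Apply Proposition 3 with $r'$ in place of $r$. Every estimator printed in [11, Theorems 2.2 and 3.1(ii)] is then generalized Bayes over the full printed range. By Theorem 2, the closed-form mean estimator is minimax under (6) with $k=r'/(r'+s)$, which is exactly the bound in [11, Corollary 4.1(ii)].
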